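\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{asump}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\iu}{\mathrm{i}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp homogenization of all time-harmonic fields near the Dirac frequency in bubbly honeycomb crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
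\maketitle

\begin{abstract}
Ammari, Hiltunen and Yu [arXiv:1812.06178] showed that the Bloch eigenfunctions of a bubbly honeycomb crystal near a Dirac point have envelopes which satisfy a Dirac equation. We extend this description to every local solution of the wave problem, with no periodicity or boundary condition. If the lattice has size $s$, the density contrast is $\delta\ll1$, and the frequency differs from the Dirac frequency by $\beta\sqrt\delta$, then every solution agrees, up to an interior error $\O(s(1+|\beta|)^2)$, with a field built from solutions of two Dirac equations. Conversely, all solutions of these equations occur. The estimate is uniform in $\delta$, needs no mirror symmetry, and is optimal for every bubble shape when $|\beta|\ge1$. The main step is to prove that the first two bands never overlap, so that the Dirac frequency is attained only at the Dirac points. This rests on the fact that the capacitance matrix depends on the shape of the bubbles through a single conformal invariant.
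\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35B27, 35J05, 35P15, 30C85.

\noindent\textbf{Keywords.} Honeycomb lattice, Dirac equation, bubble, capacitance matrix, conformal modulus, high-frequency homogenization.

\section{Introduction}

A gas bubble in a liquid resonates at wavelengths much larger than its size, and periodic arrays of bubbles are a standard model for sub-wavelength metamaterials. When the bubbles form a honeycomb, the first two band functions meet in Dirac cones at the corners of the Brillouin zone \cite{honeycomb}. For Schr\"odinger operators, such cones and the associated wave-packet dynamics were studied in \cite{FW12,FW14}.

The homogenization theory of the bubbly honeycomb crystal was initiated in \cite{AHY}. Its main theorem concerns a crystal scaled by a factor $s$, at a frequency $\omega^*+\beta\sqrt\delta$, where $\omega^*$ is the Dirac frequency and $\delta$ is the density contrast. It states that a Bloch eigenfunction with quasi-periodicity near a Dirac point is, up to $\O(s)$, a sum of two cell functions multiplied by plane waves, and that these plane waves satisfy a Dirac equation. The bubbles are mirror symmetric, the wave speeds are equal, $\delta$ is proportional to $s^2$, and $\beta$ is fixed.

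Later work has developed the local theory in several directions. In \cite{AFJ}, a time-dependent Dirac system is derived for wave packets which are prepared near a Dirac point of the same crystal. Dirac degeneracies beyond the sub-wavelength regime are treated in \cite{ALLSU}, high-contrast dielectric honeycombs in \cite{CW,HLL}, and threefold degeneracies and their wave packets in \cite{AFL}. A general framework for homogenization near a prescribed point of the band diagram is given in \cite{GMO}.

The effective equations in these works describe fields which are assumed to be concentrated near the degenerate point. A field in a finite sample, or a field generated by a distant source, comes with no such information. For the Dirac equation to govern it, the Dirac frequency must not be attained anywhere else in the Brillouin zone. This is the two-dimensional form of the spectral no-fold condition of \cite{FLW16}. It does not follow from symmetry, and it fails at low contrast. For Schr\"odinger operators with deep wells, it follows from convergence to the nearest-neighbour model \cite{FLW18}. The capacitance matrix of a bubbly crystal couples all pairs of bubbles, however large the contrast is, and to our knowledge the condition has not been proved for it.

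In this paper, we prove the condition for every admissible bubble shape, and use it to homogenize all time-harmonic fields. We show that the local solutions of the wave problem and those of a pair of Dirac equations approximate each other with error $\O(s(1+|\beta|)^2)$. The parameters $s$ and $\delta$ are independent, the wave speeds are arbitrary, and mirror symmetry is not assumed. We also prove a matching lower bound. Consequently, the Dirac description is valid precisely in the range $s\beta^2\ll1$.

Approximating arbitrary solutions by homogenized ones is the theme of the regularity theory of \cite{AL,AKS} at zero frequency. The role of the set of quasi-periodicities at a given frequency is familiar from the Liouville theorems of \cite{KP}. Our reduction to a $2\times2$ matrix is a Schur complement in the spirit of \cite{FW12}, taken with respect to the averages over the bubbles as in the variational approach of \cite{FA}. We also use Dirichlet--Neumann bracketing, Rellich's identity, and the duality method for local solvability \cite{H}. The conformal reduction and the concavity argument of Section~\ref{sec:bands} appear to be new in this setting.

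The paper is organized as follows. Section~\ref{sec:setup} describes the crystal and its capacitance matrix. In Section~\ref{sec:bands}, we show that the eigenvalues of this matrix are separated throughout the Brillouin zone. Section~\ref{sec:bloch} transfers this to the wave problem. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:hom}, and its optimality in Section~\ref{sec:sharp}. Section~\ref{sec:end} discusses what remains open.

\section{Problem statement and preliminaries}\label{sec:setup}

\subsection{Problem formulation}

We use the geometry of \cite{AHY}. The lattice $\Lambda$ is generated by
\[
l_1=L\Big(\frac{\sqrt3}2,\frac12\Big),\qquad l_2=L\Big(\frac{\sqrt3}2,-\frac12\Big),
\]
and $Y$ is the cell spanned by these vectors. Put $l_3=l_1-l_2=(0,L)$ and
\[
x_0=\frac{l_1+l_2}2,\qquad x_1=\frac{l_1+l_2}3,\qquad x_2=2x_1 .
\]
Let $R$ be the rotation by $-2\pi/3$ about the origin. Then $R_1x=Rx+l_1$ is a rotation about $x_1$, and $R_0x=2x_0-x$ is the half-turn about $x_0$.

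\begin{asump}\label{as}
The bubble $D_1$ is a bounded connected Lipschitz domain with $R_1D_1=D_1$, and $D_2=R_0D_1$. The sets $\overline{D_j}+l$, for $j=1,2$ and $l\in\Lambda$, are pairwise disjoint.
\end{asump}

We write $D=D_1\cup D_2$, and $\Omega=\R^2\setminus(\overline D+\Lambda)$ for the liquid. The dual lattice $\Lambda^*$ is generated by $\alpha_1,\alpha_2$ with $\alpha_i\cdot l_j=2\pi\delta_{ij}$. The Dirac points in the Brillouin zone $Y^*=\R^2/\Lambda^*$ are $\pm\alpha^*$, where $\alpha^*=(2\alpha_1+\alpha_2)/3$. We set
\[
d(\alpha)=\operatorname{dist}\big(\alpha,\{\alpha^*,-\alpha^*\}+\Lambda^*\big).
\]

The density and the bulk modulus equal $\rho_b,\kappa_b$ in the bubbles and $\rho,\kappa$ in the liquid. The speeds $v=\sqrt{\kappa/\rho}$ and $v_b=\sqrt{\kappa_b/\rho_b}$ are fixed, and $\delta=\rho_b/\rho$ is small. A time-harmonic field satisfies
\begin{equation}\label{eq:wave}
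\nabla\cdot\frac1{\rho(x)}\nabla u+\frac{\omega^2}{\kappa(x)}u=0
\end{equation}
in the weak sense, which includes the transmission conditions. Equivalently, $q(u,w)=0$ for all compactly supported $w\in H^1$, where
\[
q(u,w)=\int\sigma\nabla u\cdot\nabla\overline w-\lambda\int m\,u\overline w,\qquad
\lambda=\frac{\omega^2|D_1|}{\delta v_b^2},
\]
and
\[
(\sigma,m)=\Big(\frac1\delta,\frac1{|D_1|}\Big)\ \text{ in the bubbles},\qquad
(\sigma,m)=\Big(1,\frac{\delta v_b^2}{v^2|D_1|}\Big)\ \text{ in }\Omega .
\]
Let $X^\alpha$ be the space of $u\in H^1_{\rm loc}(\R^2)$ with $u(x+l)=e^{\iu\alpha\cdot l}u(x)$ for $l\in\Lambda$, normed by $H^1(Y)$. On $X^\alpha$, we write $q^\alpha$ for the same form integrated over $Y$. A Bloch eigenfunction is a non-zero solution in some $X^\alpha$.

Constants in $\lesssim$ and $\O(\cdot)$ may depend on $D_1,L,v,v_b$ and on fixed open sets, but never on $\delta,s,\beta$ or $\alpha$. Norms without a subscript are $L^2$ norms. For two-component vectors, $a\cdot S=a_1S_1+a_2S_2$.

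Choose $\chi_j\in C_c^\infty(\R^2)$, equal to $1$ near $\overline{D_j}$, such that all the functions $\chi_j(\cdot-l)$ have disjoint supports. We will use the map
\[
\Theta(x)=x+\sum_{j,l}\chi_j(x-l)(l-x).
\]
It satisfies $\Theta(x+l)=\Theta(x)+l$ and equals $l$ on $D+l$. Multiplication by $e^{\iu\alpha\cdot\Theta}$ identifies $X^0$ with $X^\alpha$ without changing the values on $D$. Under this identification, $q^\alpha$ is a polynomial in $\alpha$, and only the integral over the liquid depends on $\alpha$.

\subsection{Quasi-periodic capacitance matrix}

Let $V_j^\alpha\in X^\alpha$ be harmonic in $\Omega$ and equal to $\delta_{ij}$ on $D_i$. The capacitance matrix is
\[
C^\alpha_{ij}=\int_Y\nabla V_j^\alpha\cdot\nabla\overline{V_i^\alpha}.
\]
Thus $\la C^\alpha A,A\ra$ is the least Dirichlet integral over a cell of a function in $X^\alpha$ with the constant values $A_1,A_2$ on $D_1,D_2$. The matrix is Hermitian and, by the above identification, analytic in $\alpha$. Its eigenvalues are denoted by $\lambda_1^\alpha\le\lambda_2^\alpha$. The functions $S_j=V_j^{\alpha^*}$ are the microscopic fields of \cite{AHY}.

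We recall the consequences of symmetry, following \cite{honeycomb}. The map $u\mapsto\overline{u\circ R_0}$ preserves $X^\alpha$ and exchanges the bubbles. The map $u\mapsto u\circ R_1^{-1}$ sends $X^\alpha$ to $X^{R\alpha}$, and sends the values $(A_1,A_2)$ to $(A_1,e^{-\iu\alpha\cdot l_2}A_2)$, since $R_1^{-1}D_2=D_2-l_2$. Together with complex conjugation, these give
\begin{equation}\label{eq:sym}
C_{11}^\alpha=C_{22}^\alpha=C_{11}^{R\alpha},\qquad
C_{12}^{R\alpha}=e^{\iu\alpha\cdot l_2}C_{12}^\alpha,\qquad
C^{-\alpha}=\overline{C^\alpha}.
\end{equation}
Now $R\alpha^*=\alpha^*$ in $Y^*$ and $\alpha^*\cdot l_2=2\pi/3$. Comparing Taylor coefficients in \eqref{eq:sym}, we obtain constants $c_*>0$ and $c\in\C$ such that
\begin{equation}\label{eq:Cexp}
C^{\alpha^*+\xi}=c_*I+
\begin{bmatrix}0&c(\xi_1-\iu\xi_2)\\ \overline c(\xi_1+\iu\xi_2)&0\end{bmatrix}+\O(|\xi|^2).
\end{equation}

\section{Band structure away from the Dirac points}\label{sec:bands}

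In this section, we prove that $\lambda_1^\alpha<c_*<\lambda_2^\alpha$ unless $\alpha$ is a Dirac point. We identify $\R^2$ with $\C$ and put $\tau=e^{2\pi\iu/3}$.

\subsection{Reduction to a one-parameter family}

Let $\wp$ be the Weierstrass function of $\Lambda$, and let $P(z)=\wp(z)/\wp(l_3/2)$. We use the following classical properties.
\begin{itemize}
\item $P(z)=P(z')$ exactly when $z'\in\pm z+\Lambda$. The branch points form the set $\frac12\Lambda$, and the branch values are $\infty,1,\tau,\tau^2$.
\item $P(e^{\iu\pi/3}z)=\overline\tau P(z)$, $P(\overline z)=\overline{P(z)}$, and $P(x_1)=P(x_2)=0$.
\item $P^3$ maps the triangle with vertices $0,x_1,l_1/2$ conformally onto a half-plane, sending these vertices to $\infty,0,1$.
\end{itemize}
For $0<r<1$, the set $\{|P|<r\}$ consists of one Jordan domain around each point $x_j+l$. We call this the \emph{model crystal} with parameter $r$. It has all the symmetries of the honeycomb, including reflections. Since $|P|\ge1$ on the segment $[0,l_1]$, its bubble $D_1$ lies inside the triangle with vertices $0,l_1,l_2$.

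\begin{lemma}\label{lem:conf}
For every crystal satisfying Assumption~\ref{as}, there is $r\in(0,1)$ such that $C^\alpha$ equals the capacitance matrix of the model crystal with parameter $r$, for all $\alpha$.
\end{lemma}

\begin{proof}
Filling any holes of the bubbles preserves $C^\alpha$. It also preserves Assumption~\ref{as}, since congruent bubbles cannot be nested. We may therefore suppose that $D_1$ is a Jordan domain. It contains $x_1$, because a conformal automorphism of finite order of a disc has a fixed point.

The images of $\overline{D_1}$ under the maps $z\mapsto\pm z+l$ are disjoint. Hence $G=P(D_1)$ is a Jordan domain whose closure contains no branch value. It contains $0$, and $\tau G=G$. Let $\psi$ map the exterior of $G$ conformally onto a domain $\{|w|>r\}$, with $\psi(\infty)=\infty$ and $\psi(1)=1$. Then $r<1$. Uniqueness in the Riemann mapping theorem gives $\psi(\tau w)=\tau\psi(w)$, so $\psi$ fixes all four branch values.

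By Carath\'eodory's theorem, $\psi$ extends to $\p G$. Identify $G$ with a disc by a Riemann map fixing $0$, and extend the boundary values radially. This extends $\psi$ to a homeomorphism of the sphere which commutes with multiplication by $\tau$.

The double cover of the sphere branched over four points is determined by those points. Hence $\psi$ lifts to the torus $\C/\Lambda$, and then to a homeomorphism $F$ of $\C$ with $P\circ F=\psi\circ P$ and $F(0)=0$. We have $F(z+l)=F(z)+Tl$ for an automorphism $T$ of $\Lambda$. Moreover $F(\tau z)=\pm\tau F(z)$, since both sides have the same image under $P$ and vanish at $0$. Iterating three times shows that the sign is $+$. Thus $T$ commutes with $\tau$, and so it is a rotation by a multiple of $\pi/3$.

The map $T^{-1}F$ commutes with $R$ and with the lattice translations. It therefore fixes every point $x_j+l$, which is the unique fixed point of a composition of these maps. It sends each bubble to the model bubble with the same centre, and it is conformal in $\Omega$. By the maximum principle, composition with $T^{-1}F$ carries the potentials $V_j^\alpha$ of the model crystal to those of the given crystal. The conformal invariance of the Dirichlet integral concludes the proof.
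\end{proof}

\subsection{Comparison with a zigzag strip}

We now work in a model crystal. Put
\[
H=\tfrac{\sqrt3}2L,\qquad \Sigma=\{0<\operatorname{Re}z<H\},\qquad Q=(0,H)\times(0,L/2).
\]
The glide reflection $g(z)=l_1-\overline z$ and the half-turn $\iota(z)=l_1-z$ are symmetries of the crystal, and they agree on the real axis. The map $g$ preserves $\Sigma$, with fundamental domain $Q$, and $g^2$ is the translation by $l_3$. In particular, $Q\cup gQ$ is a period cell. The bubbles in $\Sigma$ are $B_n=g^nD_1$ for $n\in\Z$, and none meets $\p\Sigma$. Only $B_0$ and $B_1$ meet $Q$, and they are exchanged by $\iota$.

Let $\Uc_p$ be the set of $u\in H^1_{\rm loc}(\overline\Sigma)$ with $u\circ g=e^{\iu p}u$ and $u=1$ on $B_0$. Define
\[
\nu(p)=\min_{u\in\Uc_p}\int_Q|\nabla u|^2,\qquad
\nu_0(p)=\min_{u\in\Uc_p,\ u|_{\p\Sigma}=0}\int_Q|\nabla u|^2,\qquad
\gamma_0=\nu(\pi)-c_* .
\]
Both functions are even and $2\pi$-periodic.

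\begin{lemma}\label{lem:strip}
\begin{itemize}
\item[(i)] The number $\nu(p)$ is the eigenvalue of $C^{(0,2p/L)}$ with eigenvector $(1,1)$. In particular, $\nu$ is analytic and $\nu(2\pi/3)=c_*$.
\item[(ii)] If $\alpha\cdot l_3\in k+2\pi\Z$, then $\lambda_1^\alpha\le\nu_0(k/2)$ and $\lambda_2^\alpha\ge\nu(\pi+k/2)$.
\item[(iii)] On $(0,\pi)$, the function $\nu$ is a concave function of $\cos p$. Moreover,
\begin{align}
\nu(p)&\ge c_*+2\gamma_0\big(-\tfrac12-\cos p\big),&&2\pi/3\le p\le\pi,\label{eq:nu}\\
\nu_0(p)&\le c_*-\tfrac23\gamma_0\big(\cos p-\tfrac12\big),&&0\le p\le\pi/3.\label{eq:nu0}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\alpha=(0,2p/L)$. The reflection in the line $\operatorname{Re}z=H$ preserves $X^\alpha$ and exchanges $D_1$ and $D_2$. Hence $(1,1)$ is an eigenvector. Since $\alpha\cdot(l_1+l_2)=0$, the function $V_1^\alpha+V_2^\alpha$ is even, and $V_1^\alpha-V_2^\alpha$ is odd, with respect to both lines of $\p\Sigma$. Since $\alpha\cdot l_1=p$, these functions belong to $\Uc_p$ and $\Uc_{p+\pi}$, respectively. The first is harmonic in the liquid and satisfies the Neumann condition on $\p\Sigma$, so it is the minimizer for $\nu(p)$.

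For $p=-2\pi/3$, we have $\alpha=\alpha^*-\alpha_1$, which gives $\nu(2\pi/3)=c_*$. We also record that
\begin{equation}\label{eq:odd}
S_1-S_2\in\Uc_{\pi/3},\qquad (S_1-S_2)|_{\p\Sigma}=0,\qquad\int_Q|\nabla(S_1-S_2)|^2=c_* .
\end{equation}

(ii) The minimizer for $\nu_0(k/2)$ vanishes on $\p\Sigma$, so it extends to an element of $X^\alpha$. Its values on $D_1$ and $D_2$ have modulus one, and its energy per cell is $2\nu_0(k/2)$. This gives the first inequality.

For the second, put $p=\pi+k/2$. Let $V$ be the combination of $V_1^\alpha,V_2^\alpha$ which equals $1$ on $B_0$ and $e^{\iu p}$ on $B_1$. Its energy per cell is at most $2\lambda_2^\alpha$. Since $V\circ g^2=e^{2\iu p}V$, the function $\frac12(V+e^{-\iu p}V\circ g)$ belongs to $\Uc_p$. By the triangle inequality, its energy on $Q\cup gQ$ does not exceed that of $V$.

(iii) An element of $\Uc_p$ is determined by its restriction to $Q$. The restrictions are the functions $u\in H^1(Q)$ with $u=1$ on $B_0$, $u=e^{\iu p}$ on $B_1$, and $u\circ\iota=e^{\iu p}u$ on the bottom side of $Q$.

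Call a pair $(u_e,u_o)\in H^1(Q)^2$ admissible if
\[
u_e\circ\iota=u_e,\qquad u_o\circ\iota=-u_o,\qquad u_e=u_o=1\text{ on }B_0,\qquad u_e=u_o\text{ on the bottom side}.
\]
These conditions do not involve $p$. For every $p$, an admissible pair defines an element of $\Uc_p$ by
\[
u=e^{\iu p/2}\big(\cos(p/2)\,u_e-\iu\sin(p/2)\,u_o\big).
\]
If $0<p<\pi$, every $u\in\Uc_p$ arises in this way, from
\[
u_e=\frac{e^{-\iu p/2}(u+u\circ\iota)}{2\cos(p/2)},\qquad
u_o=\frac{\iu e^{-\iu p/2}(u-u\circ\iota)}{2\sin(p/2)} .
\]
Functions of opposite parity have orthogonal gradients. The energy of $u$ is therefore $J(\cos p)$, where $J$ is the affine function
\[
J(t)=\frac{1+t}2\int_Q|\nabla u_e|^2+\frac{1-t}2\int_Q|\nabla u_o|^2 .
\]
An infimum of affine functions is concave, which proves the first assertion. Every admissible pair satisfies $J(-1)\ge\nu(\pi)$ and $J(-\frac12)\ge c_*$, and interpolation gives \eqref{eq:nu}.

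Finally, consider the pair associated with the function in \eqref{eq:odd}. It vanishes on $\p\Sigma$ and satisfies $J(\frac12)=c_*$ and $J(-1)\ge\nu(\pi)$. The slope of $J$ is thus at most $-\frac23\gamma_0$. Since $\nu_0(p)\le J(\cos p)$, we obtain \eqref{eq:nu0}.
\end{proof}

\subsection{Separation of the first two bands}

It remains to determine the sign of $\gamma_0$. We recall some facts about ring domains; see \cite[Chapter II]{LV} and \cite[Chapter 5]{AVV}. A ring has modulus $M$ if it is conformal to $\{1<|w|<e^M\}$. The harmonic function with boundary values $0$ and $1$ then has energy $2\pi/M$.

Let $\mu(t)$ be the modulus of the unit disc slit along $[0,t]$. The plane slit along $[-r_1,0]$ and $[r_2,\infty)$ has modulus $2\mu\big(\sqrt{r_1/(r_1+r_2)}\big)$. With $t'=\sqrt{1-t^2}$, we have
\begin{equation}\label{eq:mu}
\mu(t)\mu(t')=\frac{\pi^2}4,\qquad
\log\frac{4\sqrt{t'}}t<\mu(t)<\log\frac{2(1+t')}t .
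\end{equation}
The two inequalities follow from Jacobi's product formulas for $t$ and $t'$ in the nome $e^{-2\mu(t)}$, the second after one Landen transformation.

\begin{lemma}\label{lem:gap}
For the model crystal with parameter $r$, put $a=\sqrt3\,r/\sqrt{1+r^2+r^4}$ and $b=r^{3/2}$. Then
\[
c_*\le\frac{3\pi}{\mu(b)}<\frac{2\pi}{\mu(a)}=\nu(\pi).
\]
In particular, $\gamma_0>0$.
\end{lemma}

\begin{proof}
\emph{The value of $\nu(\pi)$.} Let $u=V_1^\alpha+V_2^\alpha$ with $\alpha=(0,2\pi/L)$. This function equals $\pm1$ on the bubbles. It is even under the half-turns about $0$ and $l_3/2$, and odd under those about $l_1/2$ and $l_2/2$.

The map $r/P$ sends $\Omega$ onto the unit disc, and a period cell covers the disc twice. By the above parities, $u$ is a harmonic function on the double cover of the disc branched over $r\tau$ and $r\tau^2$. A disc automorphism sends these two points to $0$ and
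\[
\frac{|r\tau-r\tau^2|}{|1-r^2\tau^2|}=a .
\]
The double cover thus consists of two copies of the disc slit along $[0,a]$, and by reflection it is a ring of modulus $2\mu(a)$. The values of $u$ on its two boundary curves are $1$ and $-1$. Hence $2\nu(\pi)=4\pi/\mu(a)$.

\emph{The bound on $c_*$.} Put $\varrho=r^3$ and $k=(1-\varrho)/(1+\varrho)$. The function $Z=(r/P)^3$ maps the liquid part of the triangle with vertices $0,x_1,l_1/2$ onto half of the unit disc. The function
\[
W=\frac{\varrho+\varrho^{-1}-Z-Z^{-1}}{\varrho+\varrho^{-1}+2}
\]
maps it onto a half-plane, with the boundary correspondence
\[
\begin{array}{c|cccc}
z&[0,l_1/2]&[l_1/2,x_1]\cap\overline\Omega&\p D_1&[x_1,0]\cap\overline\Omega\\ \hline
Z&[0,\varrho]&[\varrho,1]&|Z|=1&[-1,0]\\
W&(-\infty,0]&[0,k^2]&[k^2,1]&[1,\infty).
\end{array}
\]
Let $T$ be the equilateral triangle with vertices $0$, $x_1$ and $x_1'=l_1-x_1$. By Schwarz reflection across $[0,l_1/2]$, the function $\sqrt W$ maps $T\cap\Omega$ onto a half-plane. The arc on $\p D_1$ goes to $[k,1]$. The arc on $\p B_1$, together with the liquid part of the side $[x_1',0]$, goes to $(-\infty,-k]$.

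The plane slit along these two intervals has modulus $2\mu\big(\sqrt{(1-k)/(1+k)}\big)=2\mu(b)$. Hence there is a function on $T$, with energy $\pi/(2\mu(b))$, which equals $1$ on $D_1$ and vanishes on $B_1$ and on $[x_1',0]$.

Extend this function by reflections in the sides through $x_1$ to the regular hexagon centred at $x_1$. This hexagon consists of six copies of $T$ and is a period cell. The extension vanishes on its boundary, so it defines an element of $X^{\alpha^*}$ which equals $1$ on $D_1$ and $0$ on $D_2$. Therefore $c_*=C_{11}^{\alpha^*}\le3\pi/\mu(b)$.

\emph{The middle inequality.} We must show that $3\mu(a)<2\mu(b)$. Observe that
\[
a'=\frac{1-r^2}{\sqrt{1+r^2+r^4}},\qquad b'=\sqrt{1-r^3}.
\]
Suppose first that $r^3\le11/27$. Since $\sqrt{1+r^2+r^4}\le1+r^2$, we have $2(1+a')/a\le4/(\sqrt3\,r)$. Then \eqref{eq:mu} gives
\[
e^{3\mu(a)}<\frac{64}{3\sqrt3\,r^3}\le\frac{16\sqrt{1-r^3}}{r^3}<e^{2\mu(b)}.
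\]
Suppose next that $r^3>11/27$, so that $r^2>0.54$. By the identity in \eqref{eq:mu}, it suffices to prove that $3\mu(b')<2\mu(a')$. The concavity of $t^{3/4}$ gives $1-b\ge\frac34(1-r^2)$. Hence
\[
e^{3\mu(b')}<8\Big(\frac{1+b}{1-b}\Big)^{3/2}<\frac{35}{(1-r^2)^{3/2}},\qquad
e^{2\mu(a')}>\frac{16a^2}{a'^2}=\frac{48r^2}{(1-r^2)^2}.
\]
Since $35\sqrt{1-r^2}<24<48r^2$ for $r^2>0.54$, the proof is complete.
\end{proof}

We can now describe the two bands on the whole Brillouin zone.

\begin{theorem}\label{thm:bands}
Under Assumption~\ref{as}, there is $\gamma>0$ such that
\[
\lambda_1^\alpha\le c_*-\gamma\,d(\alpha),\qquad\lambda_2^\alpha\ge c_*+\gamma\,d(\alpha)
\qquad\text{for all }\alpha\in Y^* .
\]
In particular, $c\ne0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:conf}, it is enough to consider a model crystal. The vectors $l_3,-l_1,l_2$ are permuted by $R$ and have sum zero. Let $k_1,k_2,k_3$ be their scalar products with $\alpha$, and define $t$ by
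\[
\min_j\operatorname{dist}(k_j,2\pi\Z)=\frac{2\pi}3-t .
\]
Choose representatives $k_j\in[2\pi/3-t,4\pi/3+t]$. Their sum is a multiple of $2\pi$ lying in $[2\pi-3t,4\pi+3t]$, so $t\ge0$. If $t<2\pi/3$, the sum is $2\pi$ or $4\pi$. Accordingly, all the $k_j$ are within $2t$ of $2\pi/3$, or all are within $2t$ of $4\pi/3$. These are the values taken at $\alpha^*$ and $-\alpha^*$. Thus $d(\alpha)\lesssim t$, which also holds trivially when $t=2\pi/3$.

The eigenvalues are invariant under $\alpha\mapsto R\alpha$. We may therefore assume that $\alpha\cdot l_3\in k+2\pi\Z$ with $|k|=2\pi/3-t$. By concavity, $\cos(k/2)-\frac12\ge3t/(4\pi)$. Lemma~\ref{lem:strip} now gives
\[
\lambda_1^\alpha\le c_*-\frac{\gamma_0t}{2\pi},\qquad\lambda_2^\alpha\ge c_*+\frac{3\gamma_0t}{2\pi},
\]
and $\gamma_0>0$ by Lemma~\ref{lem:gap}. The last assertion follows from \eqref{eq:Cexp}.
\end{proof}

\begin{remark}\label{rmk:curv}
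Write $\nu(p)=f(\cos p)$. Lemma~\ref{lem:strip} gives $f''(-\frac12)\le0$ and $f'(-\frac12)\le-2\gamma_0$. Therefore
\[
\nu''(2\pi/3)=\tfrac34f''(-\tfrac12)+\tfrac12f'(-\tfrac12)\le-\gamma_0<0 .
\]
The cone is thus curved for every bubble shape. This will be used in Section~\ref{sec:sharp}.
\end{remark}

\section{Bloch eigenfunctions near the Dirac frequency}\label{sec:bloch}

We return to a general crystal and to positive $\delta$. Let $X_0^\alpha\subset X^\alpha$ be the subspace of functions with zero average on $D_1$ and on $D_2$.

\begin{lemma}\label{lem:schur}
Let $\delta$ be small and $|\lambda-c_*|\le1$. Then $q^\alpha(w,w)\gtrsim\|w\|^2_{H^1(Y)}$ on $X_0^\alpha$. Hence there is a unique $N_j\in X^\alpha$ with average $\delta_{ij}$ on $D_i$ and $q^\alpha(N_j,w)=0$ for all $w\in X_0^\alpha$. These functions, and the Hermitian matrix $M_{ij}=q^\alpha(N_j,N_i)$, satisfy
\begin{equation}\label{eq:MC}
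\|N_j-V_j^\alpha\|_{H^1(Y)}=\O(\delta),\qquad M=C^\alpha-\lambda I+\O(\delta).
\end{equation}
They are analytic in $(\alpha,\lambda)$, and \eqref{eq:MC} also holds for their derivatives of any fixed order.
\end{lemma}

\begin{proof}
Let $q_0$ be the gradient part of $q^\alpha$, and put $|w|_\sigma^2=\int_Y\sigma|\nabla w|^2$. For $w\in X_0^\alpha$, Poincar\'e's inequality gives
\[
\|w\|_{H^1(Y)}\lesssim|w|_\sigma,\qquad\|w\|_{H^1(D)}\lesssim\sqrt\delta\,|w|_\sigma .
\]
Thus $\int_Ym|w|^2\lesssim\delta|w|_\sigma^2$, and $q^\alpha$ is coercive with respect to $|\cdot|_\sigma$.

Identify $X^\alpha$ with $X^0$ by means of $e^{\iu\alpha\cdot\Theta}$. An imaginary part in $\alpha$ changes the form by $\O(|\operatorname{Im}\alpha|)\|w\|_{H^1}^2$. Coercivity therefore persists in a complex neighbourhood of the real parameters which is independent of $\delta$. In this neighbourhood, the Lax--Milgram theorem defines $N_j$ and $V_j=V_j^\alpha$ as holomorphic functions. We estimate them there.

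For $w\in X_0^\alpha$, let $\Ec w$ be an extension of $w|_D$ with $\|\Ec w\|_{H^1(Y)}\lesssim\sqrt\delta\,|w|_\sigma$. Since $w-\Ec w$ vanishes on $D$, and $V_j$ is constant on each bubble,
\[
|q^\alpha(V_j,w)|=\Big|q_0(V_j,\Ec w)-\lambda\int_{Y\cap\Omega}mV_j\overline w\Big|\lesssim\sqrt\delta\,|w|_\sigma .
\]
It follows that $W=N_j-V_j$ satisfies $|W|_\sigma\lesssim\sqrt\delta$, and hence $\|\Ec W\|_{H^1}\lesssim\delta$. The function $W'=W-\Ec W$ vanishes on $D$, so
\[
q_0(W',W')=\lambda\int_{Y\cap\Omega}mN_j\overline{W'}-q_0(\Ec W,W')=\O(\delta)\|W'\|_{H^1}.
\]
This proves the first estimate in \eqref{eq:MC}.

Let $\widetilde\chi_i$ be the periodic extension of $\chi_i$. Then $M_{ij}=q^\alpha(N_j,\widetilde\chi_i)$ and $C_{ij}^\alpha=q_0(V_j,\widetilde\chi_i)$, and both expressions are holomorphic. Since $\nabla\widetilde\chi_i=0$ in the bubbles and $\int_YmN_j\widetilde\chi_i=\delta_{ij}+\O(\delta)$, the second estimate follows from the first. Cauchy's formula gives the estimates on the derivatives.
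\end{proof}

Write $N=(N_1,N_2)$. Any $w\in X^\alpha$ with vector of averages $A$ satisfies
\begin{equation}\label{eq:split}
w-A\cdot N\in X_0^\alpha,\qquad q^\alpha(w,N_i)=(MA)_i .
\end{equation}
The Bloch eigenfunctions are therefore the functions $A\cdot N$ with $MA=0$ and $A\neq0$.

The symmetries used for \eqref{eq:sym} preserve $q$, so $M$ also satisfies \eqref{eq:sym} for each real $\lambda$. In particular, $M(\alpha^*,\lambda)$ is a multiple of the identity. By \eqref{eq:MC}, it vanishes at exactly one point $\lambda_\delta=c_*+\O(\delta)$. The Dirac frequency and the Dirac modes are
\[
\omega^*=v_b\sqrt{\frac{\delta\lambda_\delta}{|D_1|}},\qquad
S_\delta^+=N\big|_{(\alpha^*,\lambda_\delta)},\qquad S_\delta^-=\overline{S_\delta^+}.
\]
By \eqref{eq:MC}, $S_\delta^+=(S_1,S_2)+\O(\delta)$ in $H^1(Y)$.

From now on, we write
\[
\omega=\omega^*+\eps\sqrt\delta,\qquad\text{that is,}\qquad\lambda=\big(\sqrt{\lambda_\delta}+\eps\sqrt{|D_1|}/v_b\big)^2,
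\]
and regard $M$ and $N$ as functions of $(\alpha,\eps)$. With $\lambda_0=\frac12v_b(|D_1|c_*)^{-1/2}$ as in \cite{AHY}, we have
\[
n_\delta:=-\p_\eps M_{11}(\alpha^*,0)=\lambda_0^{-1}+\O(\delta),\qquad
\vartheta_\delta:=n_\delta^{-1}\p_{\xi_1}M_{12}(\alpha^*+\xi,0)\big|_{\xi=0}=\lambda_0c+\O(\delta).
\]
By Theorem~\ref{thm:bands}, $\vartheta_\delta$ is bounded away from zero. We introduce the Dirac operators
\begin{equation}\label{eq:D}
\Dc^+=\begin{bmatrix}0&-\iu\vartheta_\delta(\p_1-\iu\p_2)\\-\iu\overline{\vartheta_\delta}(\p_1+\iu\p_2)&0\end{bmatrix},\qquad
\Dc^-\varphi=\overline{\Dc^+\overline\varphi},
\end{equation}
and denote their symbols by $\Dc^\pm(\xi)$. They are symmetric, and $(\Dc^\pm)^2=-|\vartheta_\delta|^2\Delta$.

\begin{lemma}\label{lem:cone}
For small $\delta$, $|\eps|$ and $|\xi|$,
\begin{align}
M(\pm\alpha^*+\xi,\eps)&=n_\delta\big(\Dc^\pm(\xi)-\eps\big)+E^\pm(\xi),\qquad|E^\pm(\xi)|\lesssim|\xi|^2+\eps^2,\label{eq:Mexp}\\
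N(\pm\alpha^*+\xi,\eps)&=e^{\iu\xi\cdot x}S_\delta^\pm+\O(|\xi|+|\eps|)\quad\text{in }H^1(Y).\label{eq:Nexp}
\end{align}
Moreover, for all $\alpha\in Y^*$ and $A\in\C^2$,
\begin{equation}\label{eq:global}
d(\alpha)|A|\lesssim|M(\alpha,\eps)A|+|\eps||A| .
\end{equation}
In particular, $\omega^*$ is a Bloch eigenfrequency only at $\alpha=\pm\alpha^*$.
\end{lemma}

\begin{proof}
The expansions follow from Taylor's formula, with the uniform bounds of Lemma~\ref{lem:schur} and the symmetries \eqref{eq:sym}. Since $M$ is Lipschitz in $\eps$, it suffices to prove \eqref{eq:global} for $\eps=0$. In a fixed small neighbourhood of the Dirac points, it follows from \eqref{eq:Mexp}, because $|\Dc^\pm(\xi)A|=|\vartheta_\delta||\xi||A|$. Outside this neighbourhood, it follows from Theorem~\ref{thm:bands} and $M(\alpha,0)=C^\alpha-c_*I+\O(\delta)$.
\end{proof}

\begin{remark}
Let $u=A\cdot N$, with $|A|=1$, be any Bloch eigenfunction at frequency $\omega^*+\eps\sqrt\delta$. By Lemma~\ref{lem:cone}, its quasi-periodicity is $\pm\alpha^*+\xi$ with $|\xi|\lesssim|\eps|$. Furthermore, $u=e^{\iu\xi\cdot x}A\cdot S_\delta^\pm+\O(|\eps|)$ in $H^1$ of every cell, and $(\Dc^\pm(\xi)-\eps)A=\O(\eps^2)$. With $\eps=s\beta$, this recovers the expansion in the main theorem of \cite{AHY}, without assuming that the quasi-periodicity is near a Dirac point.
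\end{remark}

\section{Homogenization near the Dirac frequency}\label{sec:hom}

We now scale the crystal by a factor $s>0$. Its Dirac frequency is $\omega_s^*=\omega^*/s$. A function $u$ solves \eqref{eq:wave} for the scaled crystal in an open set $U$, at frequency $\omega_s^*+\beta\sqrt\delta$, exactly when $u(s\,\cdot)$ solves the unscaled problem in $U/s$ with $\eps=s\beta$. The next two lemmas are stated in the unscaled variable. We put
\[
h=s+|\eps|=s(1+|\beta|),
\]
and assume that $h$ is small.

\subsection{Estimates for the Dirac operators}

\begin{lemma}\label{lem:dirac}
Let $O'\Subset O$ be bounded open sets, and let $\Dc$ be one of the operators $\Dc^\pm$.
\begin{itemize}
\item[(i)] If $\varphi\in H_0^1(O/s)$, then $s\|\varphi\|+(s/h)\|\nabla\varphi\|\lesssim\|(\Dc-\eps)\varphi\|$.
\item[(ii)] Suppose that $a\in L^2(O/s)$ satisfies $|\la a,(\Dc-\eps)\varphi\ra|\le K\|(\Dc-\eps)\varphi\|$ for all $\varphi\in C_c^\infty(O/s)$. Then $\|a-\tu\|_{L^2(O/s)}\le K$ for some solution of $\Dc\tu=\eps\tu$ in $O/s$.
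\item[(iii)] Solutions of $\Dc\tu=\eps\tu$ satisfy $\|\nabla^j\tu\|_{L^2(O'/s)}\lesssim h^j\|\tu\|_{L^2(O/s)}$ for $j\le3$.
\item[(iv)] If the components of $S$ lie in $X^{\pm\alpha^*}$, then for every $b$,
\begin{align*}
\|b\cdot S\|_{H^1(Y+l)}&\lesssim\|S\|_{H^1(Y)}\|b\|_{H^3(Y+l)},\\
\|b\cdot S\|_{H^1(O'/s)}&\lesssim\|S\|_{H^1(Y)}\big(\|b\|_{L^2(O/s)}+\|(\Dc-\eps)b\|_{H^2(O/s)}\big).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may rescale so that $s=1$ and $\eps=\beta\in\R$, and take $\varphi$ smooth. Let $f=(\Dc-\beta)\varphi$. Since $\|\Dc\varphi\|=|\vartheta_\delta|\|\nabla\varphi\|$,
\begin{equation}\label{eq:grad}
\|\nabla\varphi\|\lesssim|\beta|\|\varphi\|+\|f\| .
\end{equation}
The operator $G=x\cdot\nabla+1$ is antisymmetric, and $[\Dc,G]=\Dc$. Hence
\[
\beta\|\varphi\|^2+\la f,\varphi\ra=\la\Dc\varphi,\varphi\ra=2\operatorname{Re}\la\Dc\varphi,G\varphi\ra=2\operatorname{Re}\la f,G\varphi\ra .
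\]
With Poincar\'e's inequality, this gives $|\beta|\|\varphi\|^2\lesssim\|f\|\|\nabla\varphi\|$. If $|\beta|\|\varphi\|\ge\|f\|$, inserting \eqref{eq:grad} yields $\|\varphi\|\lesssim\|f\|$. Otherwise the same bound follows from \eqref{eq:grad} and Poincar\'e's inequality. The gradient bound then follows from \eqref{eq:grad}.

For (ii), subtract from $a$ its orthogonal projection onto the closure of $(\Dc-\eps)C_c^\infty(O/s)$. This projection has norm at most $K$.

For (iii), apply the identity $\|\Dc\varphi\|=|\vartheta_\delta|\|\nabla\varphi\|$ to a cut-off of $\tu$, and iterate, noting that derivatives of solutions are solutions.

The first bound in (iv) is the embedding $H^3\subset W^{1,\infty}$. For the second, apply interior elliptic regularity for $\Dc-\eps$ on a fixed neighbourhood of each cell, and sum the squares over the cells meeting $O'/s$.
\end{proof}

\subsection{Envelopes of a general field}

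For $w\in H^1(\R^2)$, define the residual
\[
[w]=\sup\big\{|q(w,w')|:\ \|w'\|_{H^1(\R^2)}\le1\big\}.
\]
Let $w^\alpha=\sum_lw(\cdot+l)e^{-\iu\alpha\cdot l}\in X^\alpha$ be the Bloch transform, and let $A(\alpha)$ be its vector of averages on $D_1$ and $D_2$. We write $\hat a(\xi)=\int a(x)e^{-\iu\xi\cdot x}dx$.

Fix $\eta\in C_c^\infty(\R^2;[0,1])$, equal to $1$ near $0$ and supported in a small ball. Let $\Pi$ be the Fourier multiplier with symbol $\eta$. We define the \emph{envelopes} $a^\pm$ of $w$, and operators $\Nc^\pm$ acting on $\C^2$-valued functions, by
\[
\hat a^\pm(\xi)=|Y|\,\eta(\xi)A(\pm\alpha^*+\xi),\qquad
\Nc^\pm\varphi=\frac1{(2\pi)^2}\int\eta(\xi)\,\hat\varphi(\xi)\cdot N(\pm\alpha^*+\xi,\eps)\,d\xi .
\]
The symbols $E^\pm$ of \eqref{eq:Mexp} act on the envelopes as Fourier multipliers.

\begin{lemma}\label{lem:env}
For $w\in H^1(\R^2)$ and $\varphi\in H^1(\R^2;\C^2)$, we have $\|a^\pm\|\lesssim\|w\|$ and
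\begin{gather}
\Big\|w-\sum_\pm a^\pm\cdot S_\delta^\pm\Big\|_{H^1}+\sum_\pm\|\nabla a^\pm\|\lesssim[w]+|\eps|\|w\|,\label{eq:e1}\\
\|(\Dc^\pm-\eps)a^\pm\|\lesssim[w]+\eps^2\|w\|,\label{eq:e2}\\
\|\Nc^\pm\varphi-(\Pi\varphi)\cdot S_\delta^\pm\|_{H^1}\lesssim\|\nabla\varphi\|+|\eps|\|\varphi\|,\label{eq:e3}\\
|Y|\,q(w,\Nc^\pm\varphi)=n_\delta\la a^\pm,(\Dc^\pm-\eps)\varphi\ra+\la E^\pm a^\pm,\varphi\ra .\label{eq:e4}
\end{gather}
Moreover, if $O'\Subset O$ and $w,\varphi$ are supported in $\overline{O'}/s$, then
\begin{equation}\label{eq:e5}
\|a^\pm\|_{L^2(\R^2\setminus(O/s))}\lesssim s\|w\|,\qquad
\|\Pi\varphi\|_{H^3(\R^2\setminus(\overline O/s))}\lesssim s\|\varphi\| .
\end{equation}
\end{lemma}

\begin{proof}
The Bloch transform expresses $w$, $\|w\|^2$, $\|w\|_{H^1}^2$ and $q$ as averages over $Y^*$ of the corresponding quantities on a cell. In particular, $\|a^\pm\|\lesssim\|w\|$. By the Riesz representation theorem, $[w]^2$ is the average of $F(\alpha)^2$, where $F(\alpha)$ is the norm of the functional $q^\alpha(w^\alpha,\cdot)$ on $X^\alpha$.

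By \eqref{eq:split} and the coercivity in Lemma~\ref{lem:schur},
\[
\|w^\alpha-A\cdot N\|_{H^1(Y)}+|MA|\lesssim F .
\]
Together with \eqref{eq:global}, this gives
\begin{equation}\label{eq:dA}
d(\alpha)|A|\lesssim F+|\eps||A| .
\end{equation}
The Bloch transform of $a^\pm\cdot S_\delta^\pm$ at $\pm\alpha^*+\xi$ is $\eta(\xi)e^{\iu\xi\cdot x}A\cdot S_\delta^\pm$. Since $\eta=1$ near $0$, it follows from \eqref{eq:Nexp} that the transform of $w-\sum a^\pm\cdot S_\delta^\pm$ has norm $\O(F+(d(\alpha)+|\eps|)|A|)$. Also $d(\alpha)=|\xi|$ on the support of $\eta$. Thus \eqref{eq:dA} implies \eqref{eq:e1}.

Applying \eqref{eq:dA} twice gives $|\xi|^2|A|\lesssim F+\eps^2|A|$ on the support of $\eta$. With \eqref{eq:Mexp}, this proves \eqref{eq:e2}.

The Bloch transform of $\Nc^\pm\varphi$ at $\pm\alpha^*+\xi$ is $|Y|^{-1}\eta\,\hat\varphi\cdot N$. Hence \eqref{eq:e3} follows from \eqref{eq:Nexp}, while \eqref{eq:e4} follows from \eqref{eq:split} and \eqref{eq:Mexp}.

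Finally, let $\check\eta$ be the kernel of $\Pi$, and let $A_l$ be the vector of averages of $w$ on $D_1+l$ and $D_2+l$. Then
\[
a^\pm(x)=|Y|\sum_lA_l\,e^{\mp\iu\alpha^*\cdot l}\,\check\eta(x-l).
\]
Since $\check\eta$ is a Schwartz function and the sets involved are at distance $\gtrsim1/s$, Schur's test gives \eqref{eq:e5}.
\end{proof}

\subsection{The homogenized equations}

In the scaled variable, the homogenized equations are
\begin{equation}\label{eq:hom}
\Dc^+\tu^+=\beta\tu^+,\qquad\Dc^-\tu^-=\beta\tu^- .
\end{equation}
To a pair $\tu=(\tu^+,\tu^-)$, we associate the two-scale field
\[
\mathcal T_s\tu(x)=\tu^+(x)\cdot S_\delta^+\Big(\frac xs\Big)+\tu^-(x)\cdot S_\delta^-\Big(\frac xs\Big).
\]
Errors are measured in the norm $\|f\|_{s,U}=\|f\|_{L^2(U)}+s\|\nabla f\|_{L^2(U)}$, which controls the microscopic gradient as well. We can now state the main result.

\begin{theorem}\label{thm:main}
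Under Assumption~\ref{as}, there is $\delta_0>0$ with the following property. For any bounded open sets $U'\Subset U$, there are $C,\eps_0>0$ such that, whenever
\[
0<\delta\le\delta_0,\qquad s>0,\qquad\beta\in\R,\qquad s(1+|\beta|)^2\le\eps_0,
\]
the crystal scaled by $s$ satisfies the following at the frequency $\omega_s^*+\beta\sqrt\delta$.
\begin{itemize}
\item[(i)] For every solution $u\in H^1_{\rm loc}(U)\cap L^2(U)$ of \eqref{eq:wave}, there is a solution $\tu$ of \eqref{eq:hom} in $U'$ such that $\|\tu\|_{L^2(U')}\le C\|u\|_{L^2(U)}$ and
\[
\|u-\mathcal T_s\tu\|_{s,U'}\le C\,s(1+|\beta|)^2\,\|u\|_{L^2(U)} .
\]
\item[(ii)] For every solution $\tu\in L^2(U)$ of \eqref{eq:hom}, there is a solution $u$ of \eqref{eq:wave} in $U'$ such that
\[
\|u-\mathcal T_s\tu\|_{s,U'}\le C\,s(1+|\beta|)^2\,\|\tu\|_{L^2(U)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We pass to the unscaled variable. The norm $\|\cdot\|_{s,U'}$ then corresponds to the norm of $H^1(U'/s)$, and the desired error is $h^2/s$. Note that $h\le h^2/s\le\eps_0$. Choose open sets $U'\Subset U_1\Subset U_2\Subset U_3\Subset U$, and a real function $\chi_0\in C_c^\infty(U_3)$ equal to $1$ on $U_2$. We omit the signs $\pm$ when an argument applies to each separately.

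\emph{Proof of (i).} Normalize so that $\|u\|_{L^2(U/s)}=1$. Put $\chi=\chi_0(s\Theta)$ and $w=\chi u$. The cut-off $\chi$ is constant on each bubble, so
\[
q(w,w')=\int_\Omega\big(u\nabla\chi\cdot\nabla\overline{w'}-\overline{w'}\,\nabla u\cdot\nabla\chi\big)\qquad\text{for all }w'\in H^1(\R^2).
\]
Caccioppoli's inequality, with a larger cut-off of the same form, gives $\|u\|_{H^1(\operatorname{supp}\chi)}\lesssim1$ uniformly in $\delta$. Therefore
\begin{equation}\label{eq:res}
|q(w,w')|\lesssim s\|w'\|_{H^1(\operatorname{supp}\nabla\chi)} .
\end{equation}
In particular, $[w]\lesssim s$. By Lemma~\ref{lem:env}, the envelopes of $w$ satisfy
\begin{equation}\label{eq:first}
\|a^\pm\|\lesssim1,\qquad\Big\|w-\sum_\pm a^\pm\cdot S_\delta^\pm\Big\|_{H^1}+\sum_\pm\|\nabla a^\pm\|\lesssim h .
\end{equation}

Let $\varphi\in C_c^\infty(U_1/s)$. The support of $\nabla\chi$ is at distance $\gtrsim1/s$ from $U_1/s$. Hence \eqref{eq:res}, \eqref{eq:e3}, \eqref{eq:e5} and Lemma~\ref{lem:dirac}(iv) give
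\[
|q(w,\Nc\varphi)|\lesssim s\big(\|\nabla\varphi\|+|\eps|\|\varphi\|\big)+s^2\|\varphi\| .
\]
By \eqref{eq:Mexp} and \eqref{eq:first},
\[
|\la Ea,\varphi\ra|\lesssim\|\nabla a\|\|\nabla\varphi\|+\eps^2\|a\|\|\varphi\|\lesssim h\|\nabla\varphi\|+h^2\|\varphi\| .
\]
Inserting these bounds in \eqref{eq:e4}, and using Lemma~\ref{lem:dirac}(i), we obtain
\[
|\la a,(\Dc-\eps)\varphi\ra|\lesssim h\|\nabla\varphi\|+h^2\|\varphi\|\lesssim\frac{h^2}s\|(\Dc-\eps)\varphi\| .
\]
Lemma~\ref{lem:dirac}(ii) provides a solution of $\Dc\tu=\eps\tu$ in $U_1/s$ such that $b=a-\tu$ has norm $\O(h^2/s)$ there. In particular, $\|\tu\|_{L^2(U_1/s)}\lesssim1$.

The function $(\Dc-\eps)b=(\Dc-\eps)a$ has $H^2$ norm $\O(h)$, by \eqref{eq:first} and because $\hat a$ has bounded support. Lemma~\ref{lem:dirac}(iv) therefore gives $\|b\cdot S_\delta\|_{H^1(U'/s)}\lesssim h^2/s$. Since $w=u$ on $U'/s$, part (i) follows from \eqref{eq:first}.

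\emph{Proof of (ii).} We now take $\chi=\chi_0(s\,\cdot)$. We first prove that
\begin{equation}\label{eq:apriori}
s\|w\|\lesssim[w]\qquad\text{for all }w\in H_0^1(U_1/s).
\end{equation}
Let $a$ be one of the envelopes of $w$. By Lemma~\ref{lem:dirac}(i), \eqref{eq:e2} and \eqref{eq:e5},
\[
s\|a\|\lesssim\|(\Dc-\eps)(\chi a)\|+s^2\|w\|\lesssim[w]+h^2\|w\| .
\]
Since $\|a\cdot S_\delta\|\lesssim\|a\|_{H^3}\lesssim\|a\|$, estimate \eqref{eq:e1} gives $\|w\|\lesssim s^{-1}[w]+(h^2/s)\|w\|$. For small $\eps_0$, the last term is absorbed, which proves \eqref{eq:apriori}.

By linearity, we may treat one Dirac point at a time. Let $\Dc\tu=\eps\tu$ with $\|\tu\|_{L^2(U/s)}=1$, and put $\varphi=\chi\tu$ and $u_0=\Nc\varphi$. Lemma~\ref{lem:dirac}(iii) gives $\|\nabla^j\varphi\|\lesssim h^j$ for $j\le3$. Hence $\|\varphi-\Pi\varphi\|_{H^3}\lesssim h$, and by \eqref{eq:e3},
\[
\|u_0-\varphi\cdot S_\delta\|_{H^1}\lesssim h .
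\]
The function $(\Dc-\eps)\varphi$ has norm $\O(s)$ and vanishes in $U_2/s$. For $w\in H_0^1(U_1/s)$, it follows from \eqref{eq:e4}, \eqref{eq:e5} and \eqref{eq:apriori} that
\[
|q(w,u_0)|\lesssim s^2\|w\|+\big(\|\nabla^2\varphi\|+\eps^2\|\varphi\|\big)\|w\|\lesssim h^2\|w\|\lesssim\frac{h^2}s[w].
\]
Thus $q(w,\cdot)\mapsto q(w,u_0)$ is a well-defined bounded linear functional on a subspace of the antidual of $H^1(\R^2)$. By the Hahn--Banach and Riesz theorems, there is $z\in H^1(\R^2)$ with $\|z\|_{H^1}\lesssim h^2/s$ and $q(w,z)=q(w,u_0)$ for all such $w$. The function $u=u_0-z$ is the required solution.
\end{proof}

The coefficients can be replaced by the contrast-independent ones of \cite{AHY}.

\begin{corollary}\label{cor}
Theorem~\ref{thm:main} remains true if $\vartheta_\delta$ is replaced by $\lambda_0c$, the modes $S_\delta^+,S_\delta^-$ are replaced by $(S_1,S_2),(\overline{S_1},\overline{S_2})$, and $s(1+|\beta|)^2$ is replaced throughout by
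\[
s(1+|\beta|)^2+\delta(1+|\beta|).
\]
In particular, the error is $\O(s)$ if $\beta$ is bounded and $\delta=\O(s)$.
\end{corollary}

\begin{proof}
We work in the unscaled variable, shrinking the open sets at each step. Let $\Dc$ and $\Dc'$ be the operators with coefficients $\vartheta_\delta$ and $\lambda_0c$, in either order. Lemma~\ref{lem:dirac} applies to both.

If $\Dc\tu=\eps\tu$ and $\tu$ has norm one, then $(\Dc'-\eps)\tu=(\Dc'-\Dc)\tu$ has $H^2$ norm $\O(\delta h)$, by part (iii) of that lemma. By parts (i) and (ii), there is a solution of $\Dc'\tu'=\eps\tu'$ within $\O(\delta h/s)$ of $\tu$. By part (iv), replacing $\tu$ by $\tu'$ changes the two-scale field by $\O(\delta h/s)$ in $H^1$, and replacing the modes changes it by $\O(\delta)$. Since $h/s=1+|\beta|$, the result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Optimality of the error estimate}\label{sec:sharp}

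We show that neither the rate nor the frequency range in Theorem~\ref{thm:main}(i) can be improved, for any bubble shape.

\begin{theorem}\label{thm:sharp}
Let $\delta_0$ be small enough, let $U'\Subset U$ be non-empty bounded open sets, and let $K\ge1$. There are $c_0,\eps_1>0$ such that the following holds whenever $0<\delta\le\delta_0$, $|\beta|\ge1$ and $s|\beta|\le\eps_1$. The scaled crystal has a Bloch eigenfunction $u$ at frequency $\omega_s^*+\beta\sqrt\delta$ for which
\[
\|u-\mathcal T_s\tu\|_{L^2(U')}\ge c_0\min(1,s\beta^2)\,\|u\|_{L^2(U)}
\]
for every solution $\tu$ of \eqref{eq:hom} in $U'$ with $\|\tu\|_{L^2(U')}\le K\|u\|_{L^2(U)}$.
\end{theorem}

\begin{proof}
\emph{Choice of $u$.} Consider the line $\alpha=\alpha^*+(0,t)$. On it, $M_{12}=t\,m_{12}(t,\lambda)$, where $m_{12}$ is analytic and close to $-\iu c\ne0$. The equation $\det M=0$ splits into $M_{11}\pm t|m_{12}|=0$.

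By \eqref{eq:MC} and the implicit function theorem, this defines two analytic branches $\lambda(t)$, with derivatives bounded uniformly in $\delta$. As $\delta\to0$, they converge in $C^2$ to the eigenvalue branches of $C^\alpha$. By Lemmas~\ref{lem:conf} and~\ref{lem:strip}(i), one of these limits is $\nu(-2\pi/3+Lt/2)$. Its second derivative at $t=0$ is negative, by Remark~\ref{rmk:curv}. Since $\eps$ is an increasing concave function of $\lambda$, we obtain a branch $\eps(t)$ with
\[
\eps(0)=0,\qquad|\eps'(0)|=|\vartheta_\delta|,\qquad-\eps''(0)\gtrsim1 .
\]
Choose $t$ such that $\eps(t)=s\beta$, and put $\xi=(0,t/s)$ and $k=|\beta|/|\vartheta_\delta|$. For small $\eps_1$, both $|\xi|$ and $k$ are comparable to $|\beta|$, and the mismatch $\mathfrak m=\big||\xi|-k\big|$ is comparable to $s\beta^2$.

The diagonal entries of $M$ are equal and $M_{12}\ne0$, so $M$ has a null vector $A$ with $A_1=1=|A_2|$. Let $u(x)=(A\cdot N)(x/s)$. Then $\|u\|_{L^2(U)}$ is comparable to $1$.

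\emph{Choice of a test function.} Fix a real $\varphi\in C_c^\infty(U')$ with $\int\varphi=1$, and put
\[
\psi=(\Delta+k^2)\big(\varphi e^{\iu\xi\cdot x}\big)=e^{\iu\xi\cdot x}\psi_0,\qquad
\psi_0=(k^2-|\xi|^2)\varphi+2\iu\xi\cdot\nabla\varphi+\Delta\varphi .
\]
Then $|\int\psi_0|\ge k\mathfrak m$ and $\|\psi_0\|_{C^3}\lesssim k(1+\mathfrak m)$. Let $\Psi$ equal $e^{\iu\alpha^*\cdot l}|Y|/|D_1|$ on each $D_1+l$, and vanish elsewhere. The function $w(x)=\psi(x)\Psi(x/s)$ satisfies $\|w\|\lesssim k(1+\mathfrak m)$.

If $p$ is periodic with mean $\la p\ra$, and $f\in C_c^\infty$, an expansion of $p$ in Fourier series gives
\begin{equation}\label{eq:osc}
\int f(x)\,p(x/s)\,dx=\la p\ra\int f+\O\big(s^3\|p\|_{L^1(Y)}\|\nabla^3f\|_{L^1}\big).
\end{equation}
If $p$ is instead $(-2\alpha^*)$-quasi-periodic, the same holds without the first term, since $2\alpha^*\notin\Lambda^*$.

The function $e^{-\iu(0,t)\cdot x}(A\cdot N)\overline\Psi$ is periodic with mean $1+\O(t)$. By \eqref{eq:osc},
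\[
|\la u,w\ra|\ge\tfrac12k\mathfrak m-Cs^3k(1+\mathfrak m).
\]
The components of $S_\delta^+\overline\Psi$ are periodic with means $1$ and $0$, and those of $S_\delta^-\overline\Psi$ are $(-2\alpha^*)$-quasi-periodic. Moreover, $\int\tu_1^+\overline\psi=0$, because $(\Delta+k^2)\tu_1^+=0$. By \eqref{eq:osc} and Lemma~\ref{lem:dirac}(iii),
\[
|\la\mathcal T_s\tu,w\ra|\lesssim K(sk)^3\,k(1+\mathfrak m).
\]
Dividing by $k(1+\mathfrak m)$, we find
\[
\|u-\mathcal T_s\tu\|_{L^2(U')}\gtrsim\frac{\mathfrak m}{1+\mathfrak m}-CK(s|\beta|)^3 .
\]
For $\eps_1\le1$, we have $(s|\beta|)^3\le\eps_1\min(1,s\beta^2)$. Choosing $\eps_1$ small concludes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that, near the Dirac frequency, the two Dirac equations account for all time-harmonic fields in a bubbly honeycomb crystal, and that they do so exactly in the range $s\beta^2\ll1$. Each envelope satisfies a Helmholtz equation with wave number $|\beta|/|\vartheta_\delta|$. The near-zero index behaviour found in \cite{AHY} for Bloch eigenfunctions therefore holds for the envelopes of any field inside a finite sample, however it is excited.

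Some restriction on the contrast is needed for the separation of the bands. If $v=v_b$ and $\delta=1$, the second band at the midpoint of an edge of the Brillouin zone equals $\sqrt3/2$ times the first band at a corner. By continuity, the two bands overlap for all $\delta$ near $1$. We have not determined the largest admissible $\delta_0$ for a given shape. Our estimates are also interior estimates, and they do not identify the boundary conditions which a given termination of the crystal imposes on the envelopes. This remains to be done in order to compute the transmission through a finite sample.

\end{document}
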